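\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\dig}{dig}

\title{The inverse conjecture for the Gowers norm\\
fails exponentially below a sharp degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and $k\ge2$. Write $k-1=r+(p-1)\ell$ with $1\le r\le p-1$, and let $D=rp^\ell$. We show that the elementary symmetric polynomial $S_D$ on $\FF_p^N$ has $k$-th Gowers norm bounded away from zero, while its correlation with every polynomial of degree less than $D$ is exponentially small in $N$. The degree is best possible: a bounded function with non-negligible $k$-th Gowers norm always correlates with a classical polynomial of degree at most $D$.

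Exponentially small correlation was known for $p=2$, $k=4$, by a theorem of Lovett, Meshulam and Samorodnitsky. Our bounds prove their conjecture about $S_{2p}$, and a conjecture of Berger, Sah, Sawhney and Tidor for all $k\ge p+2$. Both hold against polynomials of degree up to $D-1$, rather than $k-1$.

Over $\FF_2$ we compute exactly the largest correlation of $S_{2^\ell}$ with a polynomial of lower degree. For $S_4$ it is $\Theta(\cos^N(\pi/8))$.
\end{abstract}

\section{Introduction}

This paper asks how large the degree of a polynomial over a finite field has to be for it to approximate a function with large Gowers norm, and how poor the approximation can be below that degree.

Throughout, $p$ is a prime and $\FF=\FF_p$. For $a\in\FF$, let $|a|\in\{0,\dots,p-1\}$ be its integer representative. Put $e(t)=e^{2\pi i t}$ and $e_p(a)=e(|a|/p)$. A function $\FF^N\to\FF$ is given by a unique polynomial with all individual degrees less than $p$. We identify the two, and call such functions \emph{classical polynomials}, or just polynomials. The correlation of $F:\FF^N\to\C$ with degree $d$ is
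\[
\Corr_d(F)=\max_{\deg g\le d}\big|\E_x\,F(x)\,e_p(-g(x))\big| .
\]
With $\partial_yF(x)=F(x+y)\overline{F(x)}$, the $k$-th Gowers norm \cite{gowers} of $F$ is
\[
\|F\|_{U^k}=\big(\E_{x,y_1,\dots,y_k}\,\partial_{y_1}\cdots\partial_{y_k}F(x)\big)^{1/2^k}.
\]
For $f:\FF^N\to\FF$, the symbols $\Corr_d(f)$ and $\|f\|_{U^k}$ refer to the function $e_p(f)$.

One always has $\|F\|_{U^k}\ge\Corr_{k-1}(F)$. The inverse conjecture for the Gowers norm, in its original form, asserted that if a bounded function has $U^k$ norm bounded away from zero, then so is its correlation with degree $k-1$. It was refuted by Lovett, Meshulam and Samorodnitsky \cite{lms} and by Green and Tao \cite{gt}, using the elementary symmetric polynomials
\[
S_n(x)=\sum_{i_1<\dots<i_n}x_{i_1}\cdots x_{i_n}.
\]
The main result of \cite{lms} is that over $\FF_2$ the norm $\|S_4\|_{U^4}$ is bounded away from zero, whereas $\Corr_3(S_4)\le e^{-\alpha N}$ for some $\alpha>0$ and large $N$.

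We extend this to every prime and every norm, and raise the degree as far as it can go. The following parameters are used throughout the paper. Given $k\ge2$, write
\begin{equation}\label{eq:par}
k-1=r+(p-1)\ell,\quad 1\le r\le p-1,\quad \ell\ge0,\qquad
q=p^\ell,\quad Q=p^{\ell+1},\quad D=D(k)=rq .
\end{equation}
The sequence $D(2)<D(3)<\cdots$ lists the integers with a single non-zero digit in base $p$. We have $D=k-1$ for $k\le p+1$, and $D\ge k$ for $k\ge p+2$. Also $D(p+2)=2p$, and $D(k)=2^{k-2}$ when $p=2$.

Our first claim is that $S_D$ has a large Gowers norm of order $k$.

\begin{theorem}\label{thm:norm}
For every prime $p$, every $k\ge2$ and every $N\ge 1$,
\[
\|S_D\|_{U^k}\ge p^{-(k-1)/2}.
\]
\end{theorem}

The second claim, which is the main one, is that $S_D$ is far from all polynomials of lower degree. It applies as well to the function
\[
T_k(x)=e\Big(\frac{|x_1|^r+\dots+|x_N|^r}{p^{\ell+1}}\Big)
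\]
considered in \cite{bsst}, which satisfies $\|T_k\|_{U^k}=1$.

\begin{theorem}\label{thm:main}
For every prime $p$, every $k\ge2$ and every $N\ge1$,
\[
\Corr_{D-1}(S_D)\le p^{k/2}D\,\exp\Big(-\frac{8N}{p^3D^2}\Big),
\qquad
\Corr_{D-1}(T_k)\le 2pD\,\exp\Big(-\frac{8N}{p^3D^2}\Big).
\]
\end{theorem}

Two special cases settle earlier conjectures.
\begin{itemize}
\item It was conjectured in \cite{lms} that $\Corr_{p+1}(S_{2p})$ is exponentially small for every prime $p$. Taking $k=p+2$ proves this, with $2p-1$ in place of $p+1$.
\item Berger, Sah, Sawhney and Tidor \cite[Conjecture 1.3]{bsst} conjectured that for every $k\ge p+2$ there are bounded functions with $U^k$ norm bounded away from zero and exponentially small correlation with degree $k-1$. They suggested that $T_k$ is such a function. Theorem~\ref{thm:main} proves this, with $D-1$ in place of $k-1$. For fixed $p$, the degree $D$ grows exponentially with $k$.
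\end{itemize}

The third claim is that there is no counterexample at degree $D$. It is a short deduction from the inverse theorem of Tao and Ziegler \cite{tz}.

\begin{theorem}\label{thm:inverse}
For every prime $p$, every $k\ge2$ and every $\delta>0$ there is $\epsilon>0$ such that for all $N$, every $F:\FF^N\to\C$ with $\|F\|_\infty\le1$ and $\|F\|_{U^k}>\delta$ satisfies $\Corr_D(F)\ge\epsilon$.
\end{theorem}

Thus $D$ is exactly the least degree for which the $U^k$ inverse theorem holds with classical polynomials. Theorems~\ref{thm:main} and~\ref{thm:inverse} also give $\|S_D\|_{U^{k-1}}\to0$ as $N\to\infty$, for $k\ge3$. So the order of the norm in Theorem~\ref{thm:norm} is optimal. The order obtained in \cite{lms}, for $D\ge 2p$, was $D-p+2$.

\subsection{Related work}

Green and Tao \cite{gt} bounded $\Corr_3(S_4)$ by adapting a Ramsey argument of Alon and Beigel \cite{ab}. That argument gives $\Corr_{q-1}(S_q)=o(1)$ over $\FF_2$ for every fixed power of two $q$ (see \cite[Theorem 2.2]{bhs}), and it was extended to powers of other primes in \cite{lms}. The decay it provides is very slow. The exponential bound in \cite{lms} comes from an analysis of second derivatives which is specific to $S_4$ and cubics.

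Tao and Ziegler \cite{tz} proved that the inverse conjecture becomes true if non-classical polynomials are allowed. Berger, Sah, Sawhney and Tidor \cite{bsst} then showed that classical polynomials of degree $k-1$ suffice if and only if $k\le p+1$. Theorem~\ref{thm:inverse} extends the positive half of their result. For the negative half they proved $\Corr_{k-1}(T_k)=o(1)$, again by Ramsey theory, with a bound that is the inverse of an iterated logarithm.

Recently Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola \cite{chlltv} proved correlation bounds $\exp(-\Omega(N/d^2))$ against degree $d$, for the XOR of majorities and related functions on disjoint blocks. They extend the dimension argument of Smolensky \cite{smo}, and we owe to them the idea that a dimension count can bound agreement by one half plus an exponentially small term. Their functions do not give counterexamples to the inverse conjecture. Indeed, Gowers norms are multiplicative over blocks, so over $\FF_2$ the XOR of copies of a fixed Boolean function either has degree less than $k$ or has exponentially small $U^k$ norm. Another related dimension argument is that of Byramji, Dahiya and Lovett \cite{bdl}, who bound the correlation with majority on two Hamming layers whose distance is a power of two.

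Our proof bounds the number of zeroes of a polynomial by the dimension of a quotient algebra, a standard device that appears in \cite{smo} and in \cite{lms}. We apply it directly to the top-degree part of the function, without taking derivatives. The dimension is then estimated by a rank computation. Over $\FF_2$ the ranks in question are those of inclusion matrices, and are given by a theorem of Wilson \cite{wilson} (see also Frankl \cite{frankl}). We prove the more general inequality that we need from the Clebsch--Gordan filtration, which is familiar from the modular representation theory of $SL_2$. Degree bounds for digits via Lucas' theorem are also standard; for $p=2$ see \cite{bhs}.

\subsection{The rate of decay, and the case of the binary field}

For fixed $p$, the exponent $N/D^2$ in Theorem~\ref{thm:main} has the right order. When $D$ is a power of $p$ we find the base of the exponential. This covers the counterexamples $S_{p^\ell}$ of \cite{lms}.

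\begin{theorem}\label{thm:rate}
Let $\ell\ge1$. Then
\[
\Corr_{D-1}(S_D)\ge\frac2\pi\,p^{-(k-2)/2}\exp\Big(-\frac{\pi^2p^2N}{D^2}\Big).
\]
Moreover, for every prime $p$ and $q=p^\ell$,
\[
\lim_{N\to\infty}\Corr_{q-1}(S_q)^{1/N}=\frac{\sin(\pi/q)}{p\,\sin(\pi/(pq))}.
\]
\end{theorem}

We do not determine the base when $r\ge2$. Over the binary field, on the other hand, the method loses nothing at all.

\begin{theorem}\label{thm:binary}
Let $p=2$ and $q=2^\ell\ge2$. Let $N'$ be the odd one of the numbers $N,N+1$. Then
\[
\Corr_{q-1}(S_q)=\frac2q\sum_{\substack{0<j<q\\ j\ \mathrm{odd}}}(-1)^{(j-1)/2}\,
\frac{\cos^{N'}(\pi j/2q)}{\sin(\pi j/2q)}
\ \le\ \sqrt2\,\cos^N\Big(\frac{\pi}{2q}\Big),
\]
and the maximum is attained by a symmetric polynomial. In particular,
\[
\Corr_3(S_4)=\sqrt2\,\big(\cos^{N'+1}(\pi/8)-\sin^{N'+1}(\pi/8)\big).
\]
\end{theorem}

So the true base for $S_4$ is $\cos(\pi/8)\approx0.924$. The proof in \cite{lms} gives $(3/4)^{1/8}\approx0.965$.

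The paper is organized as follows. Section~\ref{sec:notions} collects the tools. Theorems~\ref{thm:norm}, \ref{thm:main} and~\ref{thm:inverse} are proved in Sections~\ref{sec:norm}, \ref{sec:main} and~\ref{sec:inverse}, and Theorems~\ref{thm:rate} and~\ref{thm:binary} in Section~\ref{sec:sharp}.

\section{Notions and auxiliary claims}\label{sec:notions}

\subsection{Non-classical polynomials and Gowers norms}

A function $P:\FF^N\to\R/\Z$ is a \emph{non-classical polynomial of degree at most $d$} if all its additive derivatives of order $d+1$ vanish. If $P$ has degree less than $k$, then multiplication by $e(P)$ preserves the $U^k$ norm. Since the norms are monotone in $k$ \cite[Lemma B.1]{tz}, this gives
\begin{equation}\label{eq:direct}
\|F\|_{U^k}\ge|\E\,F\,e(P)| .
\end{equation}
We quote two results of Tao and Ziegler. The second is used only for Theorem~\ref{thm:inverse}.

\begin{lemma}[{\cite[Lemma 1.7(iii)]{tz}}]\label{lem:tz}
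A function $P:\FF^N\to\R/\Z$ is a non-classical polynomial of degree at most $d$ if and only if
\[
P(x)=P(0)+\sum_{\alpha,j}c_{\alpha,j}\,\frac{|x_1|^{\alpha_1}\cdots|x_N|^{\alpha_N}}{p^{j+1}}\pmod 1
\]
with $c_{\alpha,j}\in\{0,\dots,p-1\}$, where the sum is over $j\ge0$ and $\alpha\in\{0,\dots,p-1\}^N$ with $0<\sum_i\alpha_i\le d-j(p-1)$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.10]{tz}}]\label{thm:tz}
For all $p$, $k$ and $\delta>0$ there is $\epsilon_0>0$ such that for all $N$ the following holds. If $F:\FF^N\to\C$ satisfies $\|F\|_\infty\le1$ and $\|F\|_{U^k}>\delta$, then $|\E\,F\,e(-P)|\ge\epsilon_0$ for some non-classical polynomial $P$ of degree at most $k-1$.
\end{theorem}

We will also use the following simple fact several times.

\begin{lemma}\label{lem:fourier}
Let $G$ be a finite abelian group, let $\tau:\FF^N\to G$ be any map, and let $\Psi:G\to\C$ have modulus one. For every $F:\FF^N\to\C$ there is a character $\chi$ of $G$ with
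\[
|\E_x\,F(x)\chi(\tau(x))|\ge|G|^{-1/2}\,|\E_x\,F(x)\Psi(\tau(x))| .
\]
\end{lemma}

\begin{proof}
Expand $\Psi=\sum_\chi\widehat\Psi(\chi)\chi$. By Parseval's identity and the Cauchy--Schwarz inequality, $\sum_\chi|\widehat\Psi(\chi)|\le|G|^{1/2}$.
\end{proof}

\subsection{Digits of power sums}

For an integer $w\ge0$, let $\dig_j(w)=\lfloor w/p^j\rfloor\bmod p\in\FF$ be its $j$-th digit in base $p$. By Lucas' theorem, $\dig_j(w)=\binom{w}{p^j}\bmod p$. The next lemma lets us replace a phase modulo $Q$ by a digit.

\begin{lemma}\label{lem:round}
For all $F:\FF^N\to\C$ and $W:\FF^N\to\Z_{\ge0}$ there is $\theta\in\{0,\dots,Q-1\}$ such that
\[
\big|\E\,F\,e_p(\dig_\ell(W+\theta))\big|\ge\frac2\pi\,\big|\E\,F\,e(W/Q)\big| .
\]
\end{lemma}

\begin{proof}
The function $\dig_\ell$ has period $Q$. Hence, for $\theta$ uniform in $\{0,\dots,Q-1\}$,
\[
\E_\theta\,e(-\theta/Q)\,e_p(\dig_\ell(w+\theta))=\kappa\,e(w/Q),
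\qquad\text{where }\ \kappa=\E_\theta\,e(-\theta/Q)\,e_p(\dig_\ell\theta).
\]
Writing $\theta=a+bq$ with $0\le a<q$, we find $\kappa=\frac1q\sum_{a=0}^{q-1}e(-a/Q)$. So
\[
|\kappa|=\frac{\sin(\pi/p)}{q\sin(\pi/Q)}\ge\frac p\pi\sin\frac\pi p\ge\frac2\pi .
\]
Now put $w=W(x)$, multiply by $F(x)$, average over $x$, and choose the best $\theta$.
\end{proof}

For $1\le a\le p-1$ and $j\ge0$, define
\[
W_a(x)=\sum_{i=1}^N|x_i|^a,\qquad W_{a,j}=\dig_j(W_a),\qquad
h_{a,j}(x)=\sum_{\substack{m_1+\dots+m_N=p^j\\ 0\le am_i<p}}\ \prod_{i=1}^N\frac{x_i^{am_i}}{m_i!}.
\]
The polynomial $h_{a,j}$ is homogeneous of degree $ap^j$. We show that it is the top-degree part of $W_{a,j}$, and that this is unaffected by shifting $W_a$.

\begin{lemma}\label{lem:top}
Let $1\le a\le p-1$ and $c\in\FF$. Let $\varphi:\FF\to\Z_{\ge0}$ satisfy $\varphi(z)\bmod p=cz^a$ for all $z\in\FF$, and let $\theta\ge0$ be an integer. Then
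\[
\dig_j\Big(\theta+\sum_i\varphi(x_i)\Big)=c\,h_{a,j}(x)+(\text{a polynomial of degree less than }ap^j).
\]
In particular, $\deg W_{a,j}\le ap^j$.
\end{lemma}

\begin{proof}
By Vandermonde's identity, the left side is the reduction modulo $p$ of
\[
\sum_{m_0+m_1+\dots+m_N=p^j}\binom{\theta}{m_0}\prod_{i=1}^N\binom{\varphi(x_i)}{m_i}.
\]
Consider $\binom{\varphi(z)}{m}\bmod p$ as a function of $z\in\FF$. If $am<p$, then $m!$ is invertible, and the function is $(cz^a)^m/m!$ plus terms of lower degree. If $am\ge p$, its degree is at most $p-1<am$, as is true of every function of one variable. So every summand has degree at most $ap^j$, and only those with $m_0=0$ and all $am_i<p$ contribute in degree $ap^j$. They contribute $c^{p^j}h_{a,j}=c\,h_{a,j}$.
\end{proof}

\subsection{Symmetric polynomials in terms of digits}

For $n\ge1$, let $\tau_n(x)$ be the vector of all digits $W_{a,j}(x)$ with $1\le a\le p-1$ and $ap^j<n$. By Lemma~\ref{lem:top}, its coordinates are polynomials of degree less than $n$. There are $(p-1)\ell+r=k-1$ pairs $(a,j)$ with $ap^j\le D$, so $\tau_D$ has $k-2$ coordinates.

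\begin{proposition}\label{pro:sym}
There is an $\FF$-valued function $\Phi$ such that
\[
S_D=c_0\,W_{r,\ell}+\Phi(\tau_D),\qquad\text{where }\ c_0=(-1)^{D+1}/r\in\FF\setminus\{0\}.
\]
If $n$ has at least two non-zero digits in base $p$, then $S_n$ is a function of $\tau_n$.
\end{proposition}

\begin{proof}
Let $n\ge1$ be arbitrary. For $1\le b\le p-1$, let $n_b$ be the number of $i$ with $|x_i|=b$. In $\FF[[t]]$ we have
\[
\sum_m(-1)^mS_m(x)\,t^m=\prod_i(1-x_it)=\prod_b(1-bt)^{n_b}.
\]
Also $W_a=\sum_bb^an_b$. Fix $L$ with $p^L>n$. The Vandermonde matrix $(b^a)_{1\le a,b\le p-1}$ is invertible modulo $p$, and hence modulo $p^L$. So there are integers $c_{b,a}\ge0$, independent of $x$, with
\[
n_b\equiv\sum_ac_{b,a}W_a,\qquad \sum_bb^mc_{b,a}\equiv\delta_{m,a}\pmod{p^L}\qquad(1\le m\le p-1).
\]
Put $B_a(t)=\prod_b(1-bt)^{c_{b,a}}$. Since $(1-bt)^{p^L}\equiv1\pmod{t^{n+1}}$ and $B_a(t)^p=B_a(t^p)$,
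\begin{equation}\label{eq:prod}
\sum_m(-1)^mS_m\,t^m\equiv\prod_aB_a(t)^{W_a}=\prod_{a,j}B_a(t^{p^j})^{|W_{a,j}|}\pmod{t^{n+1}}.
\end{equation}

To find the first terms of $B_a$, take the logarithmic derivative:
\[
-\frac{tB_a'(t)}{B_a(t)}=\sum_{m\ge1}t^m\sum_bb^mc_{b,a}\equiv t^a\pmod{t^p}.
\]
As $a<p$, comparing the coefficients of $t,\dots,t^a$ gives $B_a(t)\equiv1-t^a/a\pmod{t^{a+1}}$.

Consequently the factors in \eqref{eq:prod} with $ap^j>n$ are congruent to $1$. The product of the factors with $ap^j<n$ is determined by $\tau_n$ and has constant term $1$. A factor with $ap^j=n$ exists only if $n$ has a single non-zero digit. It is then unique, and is congruent to $1-W_{a,j}t^n/a$. Both claims follow on comparing the coefficients of $t^n$.
\end{proof}

\subsection{An estimate on the number of zeroes of a polynomial}

Let $A=\FF[x_1,\dots,x_N]/(x_1^p,\dots,x_N^p)$. This is a graded algebra of dimension $p^N$. It has the same monomial basis as the algebra of functions on $\FF^N$, but a different product.

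\begin{lemma}\label{lem:zeros}
Let $f:\FF^N\to\FF$ have degree at most $d$, and let $h$ be its homogeneous part of degree $d$. Then $f$ has at most $\dim A/hA$ zeroes.
\end{lemma}

\begin{proof}
Choose monomials $\mu_1,\dots,\mu_s$ such that the products $h\mu_i$ form a basis of $hA$. We claim that the functions $f\mu_i$ are linearly independent. Consider a non-trivial combination $\sum c_if\mu_i$, and let $t$ be the largest degree of a $\mu_i$ with $c_i\ne0$. The substitution $x_i^p\mapsto x_i$ lowers the degree of every monomial that it changes. Hence the part of degree $d+t$ of the combination is $\sum_{\deg\mu_i=t}c_ih\mu_i$, computed in $A$. This is non-zero, which proves the claim.

The functions $f\mu_i$ are supported on $\{f\ne0\}$. So this set has at least $s=\dim hA$ points.
\end{proof}

\subsection{Chains and their tensor products}

By a \emph{system} we mean a finite-dimensional graded vector space $V=\bigoplus_{u\in\Z}V_u$ over $\FF$, with linear maps $\Gamma_n:V\to V$, $n\ge0$, such that $\Gamma_n$ raises degrees by $n$ and $\Gamma_0$ is the identity. A subsystem is a graded subspace invariant under all $\Gamma_n$, and the quotient by a subsystem is again a system. The tensor product of two systems has the usual grading and the maps $\sum_{i+j=n}\Gamma_i\otimes\Gamma_j$. We write $V[i]$ for $V$ with all degrees raised by $i$.

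For $\lambda\ge0$, the \emph{chain} $X_\lambda$ is the system with basis $v_0,\dots,v_\lambda$, where $\deg v_s=s$ and
\[
\Gamma_nv_s=\binom{s+n}{n}v_{s+n}\qquad(v_s=0\text{ for }s>\lambda).
\]

\begin{lemma}\label{lem:cg}
For $\lambda,\mu\ge1$, the system $X_\lambda\otimes X_\mu$ has a subsystem isomorphic to $X_{\lambda+\mu}$, with quotient isomorphic to $(X_{\lambda-1}\otimes X_{\mu-1})[1]$.
\end{lemma}

\begin{proof}
In $\mathbb Q[a,b]$, write $z^{(n)}=z^n/n!$. The integer span of the elements $a^{(i)}b^{(j)}$ is a ring. Let $\mathcal R$ be its reduction modulo $p$, and let $\mathcal R_{\lambda,\mu}$ be the quotient of $\mathcal R$ by the ideal spanned by the $a^{(i)}b^{(j)}$ with $i>\lambda$ or $j>\mu$. The map $v_i\otimes v_j\mapsto a^{(i)}b^{(j)}$ identifies $X_\lambda\otimes X_\mu$ with $\mathcal R_{\lambda,\mu}$, and identifies $\Gamma_n$ with multiplication by
\[
(a+b)^{(n)}=\sum_{i+j=n}a^{(i)}b^{(j)}.
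\]
The derivation $\partial=\partial/\partial a-\partial/\partial b$ acts on $\mathcal R$ by
\[
\partial\big(a^{(i)}b^{(j)}\big)=a^{(i-1)}b^{(j)}-a^{(i)}b^{(j-1)},
\]
where terms with a negative index are zero. It therefore induces a map $\mathcal R_{\lambda,\mu}\to\mathcal R_{\lambda-1,\mu-1}$ that lowers degrees by one. Since $\partial(a+b)^{(n)}=0$, this map commutes with every $\Gamma_n$. It is onto, by induction on $j$ in the identity
\[
a^{(i)}b^{(j)}=\partial\big(a^{(i+1)}b^{(j)}\big)+a^{(i+1)}b^{(j-1)}.
\]
Its kernel thus has dimension $(\lambda+1)(\mu+1)-\lambda\mu=\lambda+\mu+1$. The elements $(a+b)^{(s)}$, $0\le s\le\lambda+\mu$, lie in the kernel, are non-zero and have distinct degrees, so they form a basis of it. Finally, $(a+b)^{(n)}(a+b)^{(s)}=\binom{s+n}{n}(a+b)^{(s+n)}$, and $(a+b)^{(s)}$ vanishes in $\mathcal R_{\lambda,\mu}$ for $s>\lambda+\mu$. So the kernel is $X_{\lambda+\mu}$.
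\end{proof}

\begin{proposition}\label{pro:filt}
Let $V=X_{\lambda_1}\otimes\dots\otimes X_{\lambda_N}$, $M=\sum_i\lambda_i$ and $\beta_u=\dim V_u$. Then $V$ has a filtration by subsystems whose successive quotients have the form $X_{M-2i}[i]$ with $0\le i\le M/2$. The quotient $X_{M-2i}[i]$ occurs $\beta_i-\beta_{i-1}$ times.
\end{proposition}

\begin{proof}
We have $X_\lambda\otimes X_0=X_\lambda$. So repeated use of Lemma~\ref{lem:cg} filters $X_\lambda\otimes X_\mu$ with quotients $X_{\lambda+\mu-2i}[i]$, $0\le i\le\min(\lambda,\mu)$. Tensoring with a fixed system preserves subsystems and quotients, and the first claim follows by induction on $N$.

The system $X_{M-2i}[i]$ has dimension one in each of the degrees $i,\dots,M-i$. Hence for $u\le M/2$ the number of quotients with $i\le u$ is $\beta_u$. This gives the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:norm}}\label{sec:norm}

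We show that $S_D$ correlates with a non-classical polynomial of degree at most $k-1$.

Let $j_a=\ell+1$ for $1\le a\le r$, and $j_a=\ell$ for $r<a\le p-1$. The digits $W_{a,j}$ with $ap^j\le D$ are those with $j<j_a$. By Proposition~\ref{pro:sym}, $S_D(x)$ is therefore a function of
\[
\tau(x)=\big(W_a(x)\bmod p^{j_a}\big)_a\in G=\prod_{a=1}^{p-1}\Z/p^{j_a}\Z,\qquad |G|=p^{k-1}.
\]
Apply Lemma~\ref{lem:fourier} with $\Psi(\tau)=e_p(S_D)$ and $F=e_p(-S_D)$. It gives integers $c_a$ for which $P=\sum_ac_aW_a/p^{j_a}$ satisfies
\[
|\E\,e_p(S_D)\,e(-P)|\ge p^{-(k-1)/2}.
\]
Terms of $P$ with $j_a=0$ vanish modulo $1$. By Lemma~\ref{lem:tz}, each other term has degree at most $a+(p-1)(j_a-1)$. This is at most $r+(p-1)\ell$ if $a\le r$, and at most $(p-1)\ell$ if $a>r$. So $P$ has degree at most $k-1$, and \eqref{eq:direct} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

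We begin with an outline. By the results of Section~\ref{sec:notions}, both correlations in the theorem are controlled by averages $\E\,e_p(f)$, where the top-degree part of $f$ is a non-zero multiple of
\[
h=h_{r,\ell}.
\]
The approximating polynomial affects only the lower terms of $f$, and Lemma~\ref{lem:zeros} ignores these. So $f$ takes each value at most $\dim A/hA$ times, and we need this dimension to be exponentially close to a $1/p$ fraction of $p^N$. The algebra $A$ is a direct sum of tensor products of chains, on which $h$ acts as $\Gamma_q$. Because $q$ is a power of $p$, the map $\Gamma_q$ is non-zero on $p-1$ out of every $p$ basis vectors of a long chain. An exact count reduces the problem to the distribution of a sum of independent variables modulo $Q$.

\subsection{Reduction to polynomials with a given top-degree part}

For $0\le\sigma<r$, let $\lambda(\sigma)=\lfloor(p-1-\sigma)/r\rfloor$. Every element of $\{0,\dots,p-1\}$ is uniquely of the form $\sigma+rm$ with $0\le\sigma<r$ and $0\le m\le\lambda(\sigma)$. Define
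\begin{equation}\label{eq:rho}
\rho=\max_{0<j<Q}\ \frac1p\sum_{\sigma=0}^{r-1}\Big|\sum_{m=0}^{\lambda(\sigma)}e(jm/Q)\Big| .
\end{equation}
There are $p$ exponentials in this expression. Since $\lambda(0)\ge1$, two of them can be grouped as $1+e(j/Q)$, which has modulus at most $2\cos(\pi/Q)$. Using $1-\cos(\pi/Q)\ge4/Q^2$ and $Q\le pD$, we get
\begin{equation}\label{eq:rhobound}
\rho\le1-\frac2p\Big(1-\cos\frac\pi Q\Big)\le1-\frac{8}{pQ^2}\le\exp\Big(-\frac{8}{p^3D^2}\Big).
\end{equation}

\begin{proposition}\label{pro:bias}
Let $f=ch+g$, where $c\in\FF\setminus\{0\}$ and $\deg g<D$. Then $|\E\,e_p(f)|\le Q\rho^N$.
\end{proposition}

Let us first deduce the theorem. Fix a polynomial $g$ of degree less than $D$.

By Proposition~\ref{pro:sym}, $e_p(S_D-g)=e_p(c_0W_{r,\ell}-g)\,e_p(\Phi(\tau_D))$. Apply Lemma~\ref{lem:fourier} with $G=\FF^{k-2}$. It gives a linear combination $g'$ of the coordinates of $\tau_D$ such that
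\[
|\E\,e_p(S_D-g)|\le p^{(k-2)/2}\,|\E\,e_p(c_0W_{r,\ell}-g+g')| .
\]
Here $\deg g'<D$. By Lemma~\ref{lem:top}, Proposition~\ref{pro:bias} applies to the right side, and so
\begin{equation}\label{eq:SD}
\Corr_{D-1}(S_D)\le p^{(k-2)/2}\,Q\rho^N .
\end{equation}

Next, $T_k=e(W_r/Q)$. Lemma~\ref{lem:round} gives $\theta$ such that
\[
|\E\,T_k\,e_p(-g)|\le\frac\pi2\,\big|\E\,e_p(\dig_\ell(W_r+\theta)-g)\big|\le\frac\pi2\,Q\rho^N,
\]
where the last step again uses Lemma~\ref{lem:top} and Proposition~\ref{pro:bias}. Both bounds in Theorem~\ref{thm:main} now follow from \eqref{eq:rhobound} and $Q\le pD$.

\subsection{The dimension of $A/hA$}

Proposition~\ref{pro:bias} rests on the following claim, which is proved in the next subsection. For an integer $M$, let
\[
I_M=\{u\in\Z:\ M-q<2u\le M+q\}.
\]
This is an interval of $q$ consecutive integers around $M/2$.

\begin{proposition}\label{pro:rank}
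Let $0\le\lambda_1,\dots,\lambda_N\le p-1$, let $M=\sum_i\lambda_i$, and let $\mathcal B=\prod_i\{0,\dots,\lambda_i\}$. Put
\[
V=\FF[y_1,\dots,y_N]/(y_1^{\lambda_1+1},\dots,y_N^{\lambda_N+1}),\qquad
\gamma=\sum_{\substack{m\in\mathcal B\\ m_1+\dots+m_N=q}}\ \prod_i\frac{y_i^{m_i}}{m_i!}.
\]
Then
\[
\dim V/\gamma V\le\#\{m\in\mathcal B:\ m_1+\dots+m_N\in I_M+Q\Z\}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pro:bias}]
For $\sigma\in\{0,\dots,r-1\}^N$, let $A_\sigma\subseteq A$ be spanned by the monomials $\prod_ix_i^{\sigma_i+rm_i}$ with $0\le m_i\le\lambda(\sigma_i)$. Then $A=\bigoplus_\sigma A_\sigma$, and $hA_\sigma\subseteq A_\sigma$. Sending such a monomial to $\prod_iy_i^{m_i}$ identifies $A_\sigma$ with the space $V$ of Proposition~\ref{pro:rank}, for $\lambda_i=\lambda(\sigma_i)$. Multiplication by $h$ becomes multiplication by $\gamma$, since the terms of $h$ with some $m_i>\lambda(\sigma_i)$ annihilate $A_\sigma$.

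The indicator function of $I_M+Q\Z$ has the form $w\mapsto\sum_{j=0}^{Q-1}a_je(jw/Q)$, with $a_0=q/Q=1/p$ and all $|a_j|\le1/p$. So Proposition~\ref{pro:rank} gives
\[
\dim A_\sigma/hA_\sigma\le\frac1p\bigg(\dim A_\sigma+\sum_{j=1}^{Q-1}\prod_{i=1}^N\Big|\sum_{m=0}^{\lambda(\sigma_i)}e(jm/Q)\Big|\bigg).
\]
Summing over $\sigma$ and using \eqref{eq:rho}, we obtain
\[
\dim A/hA\le p^{N-1}(1+\eta),\qquad\text{where }\ \eta=(Q-1)\rho^N .
\]
For each $b\in\FF$, the part of degree $D$ of $f-b$ is $ch$. By Lemma~\ref{lem:zeros}, the numbers $\Delta_b=(1+\eta)/p-\Pr\{f=b\}$ are therefore non-negative. Their sum is $\eta$. Since $\sum_be_p(b)=0$,
\[
|\E\,e_p(f)|=\Big|\sum_b\Delta_b\,e_p(b)\Big|\le\eta . \qedhere
\]
\end{proof}

\subsection{The rank computation}

We now prove Proposition~\ref{pro:rank}. Since $\lambda_i<p$, the elements $\prod_iy_i^{m_i}/m_i!$, $m\in\mathcal B$, form a basis of $V$. Matching them with the vectors $v_{m_1}\otimes\dots\otimes v_{m_N}$ identifies $V$ with $X_{\lambda_1}\otimes\dots\otimes X_{\lambda_N}$, and multiplication by $\gamma$ with $\Gamma_q$.

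Let $\beta_u=\dim V_u$ be the number of $m\in\mathcal B$ with sum $u$. Thus $\beta_u=\beta_{M-u}$, and $\beta_u=0$ unless $0\le u\le M$. Let $R_t$ be the rank of $\Gamma_q:V_t\to V_{t+q}$, so that
\[
\dim V/\gamma V=\sum_{u\in\Z}(\beta_u-R_{u-q}).
\]

\begin{lemma}\label{lem:lower}
If $t\ge0$ and $2t+q\le M$, then
\[
R_t\ge\sum_{j\ge0}\big(\beta_{t-jQ}-\beta_{t+q-(j+1)Q}\big).
\]
\end{lemma}

\begin{proof}
In bases adapted to the filtration of Proposition~\ref{pro:filt}, the map $\Gamma_q:V_t\to V_{t+q}$ is block triangular. So its rank is at least the sum of its ranks on the successive quotients.

Consider a quotient $X_{M-2i}[i]$ with $i\le t$, and put $s=t-i$. Its part of degree $t$ is spanned by $v_s$. The vector $v_{s+q}$ is non-zero, because $t+q\le M-t\le M-i$. Hence this quotient contributes rank one exactly when $p$ does not divide $\binom{s+q}{q}$. By Lucas' theorem, $\binom{s+q}{q}\equiv\dig_\ell(s)+1\pmod p$, so the condition is that $s\bmod Q$ is less than $Q-q$. Therefore
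\[
R_t\ge\sum_{j\ge0}\ \sum_{s=jQ}^{(j+1)Q-q-1}(\beta_{t-s}-\beta_{t-s-1}),
\]
where the terms with $s>t$ vanish. The inner sums telescope to the stated expression.
\end{proof}

Define
\[
\beta^-(u)=\sum_{j\ge0}\beta_{u-jQ},\qquad \beta^+(u)=\sum_{j\ge1}\beta_{u+jQ}.
\]
Then $\beta^-(u)+\beta^+(u)$ is the number of $m\in\mathcal B$ whose sum is congruent to $u$ modulo $Q$. We claim that
\begin{equation}\label{eq:coker}
\beta_u-R_{u-q}\le
\begin{cases}
\beta^-(u)-\beta^-(u-q)&\text{if }2u\le M+q,\\
\beta^+(u-q)-\beta^+(u)&\text{if }2u>M+q.
\end{cases}
\end{equation}

Suppose that $2u\le M+q$. If $u<q$, both sides equal $\beta_u$. If $u\ge q$, the inequality is Lemma~\ref{lem:lower} with $t=u-q$.

Suppose that $2u>M+q$. If $u>M$, both sides vanish, so assume $u\le M$. The coefficient of $\prod_iy_i^{\lambda_i}$ in a product defines a perfect pairing between $V_t$ and $V_{M-t}$, for which multiplication by $\gamma$ is self-adjoint. Hence $R_{u-q}=R_{M-u}$. Lemma~\ref{lem:lower} applies with $t=M-u$, and by the symmetry of $\beta$ it gives
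\[
R_{u-q}\ge\sum_{j\ge0}\big(\beta_{u+jQ}-\beta_{u-q+(j+1)Q}\big)=\beta_u+\beta^+(u)-\beta^+(u-q).
\]
This proves \eqref{eq:coker}.

Finally, sum \eqref{eq:coker} over $u$. The first case telescopes to $\sum_{u\in I_M}\beta^-(u)$, and the second to $\sum_{u\in I_M}\beta^+(u)$. The elements of $I_M$ are distinct modulo $Q$, so the total is the number of $m\in\mathcal B$ with sum in $I_M+Q\Z$. This proves Proposition~\ref{pro:rank}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The values $n=D(k)$ are the only ones for which $\Corr_{n-1}(S_n)\to0$. For any other $n\ge 1$, Proposition~\ref{pro:sym} shows that $S_n$ is a function of a bounded number of polynomials of degree less than $n$. By Lemma~\ref{lem:fourier}, $\Corr_{n-1}(S_n)$ is then bounded away from zero.
\end{remark}

\section{Proof of Theorem~\ref{thm:inverse}}\label{sec:inverse}

Let $P$ and $\epsilon_0$ be given by Theorem~\ref{thm:tz}. We show that $\epsilon=2\epsilon_0/\pi$ works.

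In the expansion of Lemma~\ref{lem:tz}, with $d=k-1$, only terms with $j\le\ell$ occur. Put $i=\ell-j$. Then $P=P(0)+W/Q$, where $W$ is a sum, with repetitions, of functions $p^i\mu(x)$. Here $\mu$ is a monomial in $|x_1|,\dots,|x_N|$ whose degree $d_\mu$ satisfies
\[
d_\mu\le r+i(p-1)\le rp^i .
\]
By Lemma~\ref{lem:round}, applied to $\overline F$, there is $\theta$ such that $g=\dig_\ell(W+\theta)$ satisfies
\[
|\E\,F\,e_p(-g)|\ge2\epsilon_0/\pi .
\]
It remains to check that $\deg g\le D$.

For every $s\ge0$, the function $\binom{\mu(x)}{s}\bmod p$ has degree at most $sd_\mu$. Indeed, for $s<p$ it is a polynomial of degree $s$ in $\mu(x)\bmod p$. For $s\ge p$ we use that it depends on at most $d_\mu$ variables, so that its degree is at most $(p-1)d_\mu$.

Call a polynomial in $t$, whose coefficients are functions $\FF^N\to\FF$, \emph{good} if for every $n$ the coefficient of $t^n$ has degree at most $rn$. Products of good polynomials are good. The polynomial $(1+t)^\theta$ is good. So is
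\[
(1+t)^{p^i\mu(x)}=\sum_s\binom{\mu(x)}{s}t^{sp^i},
\]
since $sd_\mu\le r\cdot sp^i$. Hence $(1+t)^{W+\theta}$ is good. Its coefficient of $t^q$ is $g$, and therefore $\deg g\le rq=D$. \qed

\section{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:binary}}\label{sec:sharp}

\subsection{The rate of decay}

Let $c_0$ be as in Proposition~\ref{pro:sym}. Put $\varphi(z)=|c_0z^r|$ and $W=\sum_i\varphi(x_i)$. By Lemma~\ref{lem:round} with $F=1$, there is $\theta$ with
\[
|\E\,e_p(\dig_\ell(W+\theta))|\ge\frac2\pi\,\big|\E_{z\in\FF}\,e(\varphi(z)/Q)\big|^N .
\]
By Lemma~\ref{lem:top}, the polynomials $\dig_\ell(W+\theta)$ and $c_0W_{r,\ell}$ have the same part of degree $D$. So $\dig_\ell(W+\theta)=S_D-\Phi(\tau_D)-g$ for some $g$ of degree less than $D$. Lemma~\ref{lem:fourier} now gives
\begin{equation}\label{eq:low}
\Corr_{D-1}(S_D)\ge\frac2\pi\,p^{-(k-2)/2}\,\big|\E_z\,e(\varphi(z)/Q)\big|^N .
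\end{equation}

Let $\omega=\pi(p-1)/Q$. Since $\ell\ge1$, we have $\omega\le\pi/4$, and also $\omega\le\pi/q\le\pi p/D$. The points $e(\varphi(z)/Q)$ lie on an arc of length $2\omega$. So their mean has modulus at least $\cos\omega\ge e^{-\omega^2}$, which proves the first claim of Theorem~\ref{thm:rate}.

Now let $r=1$. Then $c_0=1$, $\varphi(z)=|z|$ and $\lambda(0)=p-1$. Put
\[
\psi(j)=\frac1p\Big|\sum_{m=0}^{p-1}e(jm/Q)\Big|=\frac{|\sin(\pi j/q)|}{p\,|\sin(\pi j/Q)|}.
\]
The base of the exponential is $\psi(1)$ in \eqref{eq:low}, and is $\rho=\max_{0<j<Q}\psi(j)$ in \eqref{eq:SD}. It thus suffices to show that $\psi(j)\le\psi(1)$, and by symmetry we may assume $j\le Q/2$.

For $j\le q$ this holds because
\[
\frac{\sin pt}{\sin t}=\sum_{m=0}^{p-1}\cos\big((p-1-2m)t\big)
\]
is non-negative and decreasing on $(0,\pi/p]$. For $q<j\le Q/2$ we have
\[
\psi(j)\le\frac1{p\sin(\pi/p)}\le\frac12<\frac2\pi\le\frac q\pi\sin\frac\pi q\le\psi(1).
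\]
This completes the proof of Theorem~\ref{thm:rate}. \qed

\subsection{The binary field}

Let $p=2$. Then $Q=2q$, the function $W_1$ is the Hamming weight, and $h=S_q$. Apply Proposition~\ref{pro:rank} with all $\lambda_i=1$, so that $V=A$ and $\gamma=S_q$. Together with Lemma~\ref{lem:zeros}, it shows that every $g$ of degree less than $q$ satisfies
\begin{equation}\label{eq:agree}
\Pr\{S_q=g\}\le\Pr\{W_1\in I_N+2q\Z\}.
\end{equation}
To see that equality can hold, choose $\theta\ge0$ with $\theta\equiv-\min I_N\pmod{2q}$, and let $g=S_q-\dig_\ell(W_1+\theta)$. This polynomial is symmetric, and has degree less than $q$ by Lemma~\ref{lem:top}. It agrees with $S_q$ exactly when $W_1\in I_N+2q\Z$. Since \eqref{eq:agree} applies to $g+1$ whenever it applies to $g$, we conclude that
\[
\Corr_{q-1}(S_q)=2\Pr\{W_1\in I_N+2q\Z\}-1 .
\]

It remains to evaluate this probability. As $q$ is even, the interval $I_N$ is centered at $N'/2$. The indicator function of $I_N+2q\Z$ is therefore
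\[
w\mapsto\sum_{-q<j\le q}a_j\,e\Big(\frac{j(w-N'/2)}{2q}\Big),\qquad
a_0=\frac12,\qquad a_j=\frac{\sin(\pi j/2)}{2q\sin(\pi j/2q)}\quad(j\ne0).
\]
The coefficients with $j$ even and non-zero vanish. Moreover, $\E\,e\big(j(W_1-N/2)/2q\big)=\cos^N(\pi j/2q)$. For odd $j>0$, the terms $j$ and $-j$ together contribute
\[
2a_j\cos^N\Big(\frac{\pi j}{2q}\Big)\cos\Big(\frac{\pi j(N'-N)}{2q}\Big)=2a_j\cos^{N'}\Big(\frac{\pi j}{2q}\Big)
\]
to the probability. This gives the formula in Theorem~\ref{thm:binary}.

The terms of that formula alternate in sign and decrease in absolute value. So the sum is at most its first term, and the inequality in the theorem follows from $q\sin(\pi/2q)\ge\sqrt2$. For $q=4$, the formula takes the stated form because $\cos(3\pi/8)=\sin(\pi/8)$ and $\sin(\pi/8)\cos(\pi/8)=\sqrt2/4$. \qed

\begin{thebibliography}{99}

\bibitem{ab}
N. Alon, R. Beigel, {\sl Lower bounds for approximations by low degree polynomials over $Z_m$},
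IEEE Conference on Computational Complexity, 2001.

\bibitem{bsst}
A. Berger, A. Sah, M. Sawhney, J. Tidor, {\sl Non-classical polynomials and the inverse theorem},
Math. Proc. Cambridge Philos. Soc. 173 (2022); arXiv:2107.07495.

\bibitem{bhs}
A. Bhrushundi, P. Harsha, S. Srinivasan, {\sl On polynomial approximations over $\Z/2^k\Z$},
STACS 2017; arXiv:1701.06268.

\bibitem{bdl}
F. Byramji, Y. Dahiya, S. Lovett, {\sl Tight correlation bound for Majority},
arXiv:2612.09371, 2026.

\bibitem{chlltv}
E. Chattopadhyay, P. Hatami, C. H. Lee, S. Lovett, A. Tal, E. Viola,
{\sl Exponential correlation bounds for polynomials}, arXiv:2609.28839, 2026.

\bibitem{frankl}
P. Frankl, {\sl Intersection theorems and mod $p$ rank of inclusion matrices},
J. Combin. Theory Ser. A 54 (1990), 85--94.

\bibitem{gowers}
W. T. Gowers, {\sl A new proof of Szemer\'edi's theorem},
Geom. Funct. Anal. 11 (2001), 465--588.

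\bibitem{gt}
B. Green, T. Tao, {\sl The distribution of polynomials over finite fields, with applications to the Gowers norms},
Contrib. Discrete Math. 4 (2009), 1--36.

\bibitem{lms}
S. Lovett, R. Meshulam, A. Samorodnitsky, {\sl Inverse conjecture for the Gowers norm is false},
arXiv preprint, 2007; STOC 2008; Theory of Computing 7 (2011), 131--145.

\bibitem{smo}
R. Smolensky, {\sl On representations by low-degree polynomials},
FOCS 1993, 130--138.

\bibitem{tz}
T. Tao, T. Ziegler, {\sl The inverse conjecture for the Gowers norm over finite fields in low characteristic},
Ann. Comb. 16 (2012), 121--188.

\bibitem{wilson}
R. M. Wilson, {\sl A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets},
European J. Combin. 11 (1990), 609--615.

\end{thebibliography}
\end{document}
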